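# SHARP REGRET BOUNDS FOR LOSS NETWORKS WITH GENERAL SERVICE TIMES

Claude

*Autonomous unpublished manuscript*

We determine how closely admission control in a loss network of size $n$ can approach its linear programming (LP) bound. Alternative routing is allowed, the LP may be degenerate, and service times need only have finite means. If the LP value is not differentiable in the offered loads, the optimal regret has order $\sqrt n$. Otherwise it is exponentially small, of order one, or between $\log n$ and $\log^{3/2}n$, and the gradient tells which case occurs. In the last case the order is $\log n$ whenever the service times have densities. It is exactly $\log^{3/2}n$ for a single link with two deterministic service times, even if the controller knows the future. The policies that attain the orders $\sqrt n$, $\log n$ and $\log^{3/2}n$ have guarantees that hold uniformly in time.

**1. Introduction.** Requests of several classes compete for a finite collection of resources. On arrival, a request is either given a bundle of capacity for a random time or lost, and the controller wants to maximize the rate at which reward is earned. This is the control problem for a *loss network* [Kelly (1991)]. An LP bounds the achievable reward rate, and the shortfall from this bound is called the *regret*. We study the least possible regret when arrival rates and capacities are proportional to $n$.

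Iyengar and Sigman (2004) turned the LP solution into a policy by means of an exponential penalty. For exponential service times, their Theorems 2 and 7, with optimized parameters, give a loss of $O(\sqrt{n\log n})$ at all times. Their Theorem 5 treats general service times on one resource. It needs a monotonicity assumption and has a transient error term of order $n$. Static LP-based policies lose $O(\sqrt n)$ on a single resource in steady state [Levi and Radovanović (2010)].

The closest earlier result is due to Xie, Gurvich and Küçükyavuz (2025); see also Morrison (2010) for one link. They proved that the optimal steady state regret has order $\log n$ when service times are exponential, each class has one route, and the LP satisfies a nondegeneracy condition. For one link with exponential service, Bray (2026) showed that knowledge of the future reduces the regret to $O(1)$. Balseiro, Ma and Zhang (2023) obtained $O(\log^2 n)$ for finitely many customer valuations that share a general service law, and gave an extension to personalized pricing. Their analysis uses insensitivity, which in general fails when one class is throttled in response to another class with a different law.

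This article makes three contributions.

(i) We classify the optimal regret of every loss network by the gradient of its LP value (Theorem 1).

(ii) When this gradient exists, we construct a policy that loses $O(\log n)$ at all times for all service laws with densities, and $O(\log^{3/2}n)$ for arbitrary laws (Theorem 2).

(iii) We show that the exponent $3/2$ cannot be lowered (Theorem 3). Thus even the order of the optimal regret is sensitive to the service laws.

Several ideas are borrowed. Giving fictitious service times to lost requests comes from Iyengar and Sigman (2004). Letting partly admitted classes offset the fluctuations of the others is the idea behind the corrected head count of Xie, Gurvich and Küçükyavuz (2025). The exponent $3/2$ is twice the exponent in the matching theorem of Leighton and Shor (1989), and Lemma 3 is an online relative of that theorem. Its proof combines multiscale counting of curves [see also Talagrand (2014)] with a tree of histories, a device used by Kulkarni, Reis and Rothvoss (2024). Lei (2026) recently obtained matching bounds, in which the exponent $3/2$ also occurs, for the related problem of online two-sample thinning. The greedy construction behind Theorem 3 follows Shor (1986); see also Otto, Palmieri and Wagner (2025).

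Section 2 states the results. Section 3 bounds the achievable reward, and Section 4 analyzes thinning. Section 5 constructs the main policy, using a balancing lemma proved in Section 6. Section 7 lists open questions.

**2. Model and main results.** There are $d$ resources with capacity vector $n\mathbf b$, where $\mathbf b>\mathbf 0$. Requests of class $i=1,\dots,m$ arrive in independent Poisson streams of rate $n\lambda_i>0$. Their service times $S_i>0$ are independent, with law $G_i$, tail $\bar G_i$ and finite mean $1/\mu_i$. Put $\rho_i=\lambda_i/\mu_i$ and $G_i^e(t)=\mu_i\int_0^t\bar G_i$.

An admitted class $i$ request holds one of the allocations $\mathbf b_{ij}\in\mathbf R_+^d\setminus\{\mathbf 0\}$, $1\le j\le l_i$, and pays $r_i>0$ per unit time. We treat rejection as allocation $j=0$, with $\mathbf b_{i0}=\mathbf 0$. The system starts empty. A policy may use the observed past and independent randomization, and must respect the capacities. Its reward rate at time $t$ is $R(t)$. Throughout, $n$ is large, and $c,C$ are positive constants that depend only on the unscaled data.

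Define
$$V(\mathbf q)=\max\Big\{\sum_{i,\,j\ge1}r_ix_{ij}:\ \sum_{i,\,j\ge1}\mathbf b_{ij}x_{ij}\le\mathbf b,\ \ \sum_{j\ge1}x_{ij}\le q_i,\ \ \mathbf x\ge\mathbf 0\Big\},$$
and let $R^*=V(\boldsymbol\rho)$. The optimal regret is
$$\Delta_n=nR^*-\sup_{\text{policies}}\ \limsup_{T\to\infty}\frac1T\int_0^T\mathbf E R(t)\,dt .$$

The dual LP minimizes $\mathbf u\cdot\mathbf b+\mathbf v\cdot\boldsymbol\rho$ over $\mathbf u\ge\mathbf 0$, subject to
$$\kappa_{i0}:=v_i\ge0,\qquad \kappa_{ij}:=v_i+\mathbf u\cdot\mathbf b_{ij}-r_i\ge0\quad(j\ge1).$$
The optimal vectors $\mathbf v$ are the supergradients of $V$ at $\boldsymbol\rho$, and they satisfy $0\le v_i\le r_i$. In particular, $V$ is differentiable at $\boldsymbol\rho$ exactly when $\mathbf v$ is unique.

Fix a strictly complementary optimal pair $\mathbf x^*$, $(\mathbf u,\mathbf v)$, which exists by Goldman and Tucker (1956). Put
$$x^*_{i0}=\rho_i-\sum_{j\ge1}x^*_{ij},\qquad \alpha_{ij}=x^*_{ij}/\rho_i,\qquad J_i=\{j\ge0:\alpha_{ij}>0\}.$$
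Strict complementarity means that $\kappa_{ij}=0$ exactly for $j\in J_i$, and that $\mathcal K=\{k:u_k>0\}$ is exactly the set of resources filled by $\mathbf x^*$.

A law satisfies *Cramér's condition* if $\limsup_{|\omega|\to\infty}|\mathbf Ee^{\mathrm i\omega S}|<1$. Every law with a nonzero absolutely continuous part does so. The following assumption is used only where stated.

ASSUMPTION 1. Either $G_i$ satisfies Cramér's condition for every class with $|J_i|\ge2$, or all the $G_i$ coincide.

THEOREM 1. *Exactly one of the following cases holds.*

(A) *$V$ is not differentiable at $\boldsymbol\rho$. Then $c\sqrt n\le\Delta_n\le C\sqrt n$.*

(B) *$\mathbf v=\nabla V(\boldsymbol\rho)$ exists and $0<v_i<r_i$ for some $i$. Then*
$$c\log n\le\Delta_n\le C\log^{3/2}n,$$
*and $\Delta_n\le C\log n$ under Assumption 1.*

(C) *The gradient exists, $v_i\in\{0,r_i\}$ for all $i$, and $\mathbf v\neq\mathbf r$. Then $c\le\Delta_n\le C$.*

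(D) *The gradient exists and equals $\mathbf r$. Then $e^{-Cn}\le\Delta_n\le e^{-cn}$.*

THEOREM 2. *There is a policy such that, for all $t\ge0$,*
$$\mathbf ER(t)\ge n\sum_{i,\,j\ge1}r_ix^*_{ij}G_i^e(t)-CL_n. \tag{1}$$
*One may always take $L_n=\sqrt n$. If $V$ is differentiable at $\boldsymbol\rho$, one may take $L_n=\log^{3/2}n$. If Assumption 1 holds as well, one may take $L_n=\log n$.*

THEOREM 3. *Consider one resource with $b=2$ and two classes that each need one unit, with*
$$\lambda_1=\lambda_2=2,\qquad S_1\equiv\tfrac12,\qquad S_2\equiv1,\qquad \mathbf r=(2,1).$$
*This network is in case* (B), *and $\Delta_n\ge c\log^{3/2}n$. The bound also holds for controllers who know all arrivals in advance.*

Since $G_i^e(t)\to1$, Theorem 2 gives the upper bounds on $\Delta_n$ in cases (A) and (B).

**3. Upper bounds on the achievable reward rate.**

3.1. *General networks.* Attach a service time to every request, admitted or not. Let $x_{ij}(t)$, $j\ge0$, count the class $i$ requests with allocation $j$ whose service time has not expired. Under every policy, the totals $Q_i(t)=\sum_{j\ge0}x_{ij}(t)$ are independent Poisson variables with means $n\rho_iG_i^e(t)$. Let $\mathbf z(t)\ge\mathbf 0$ be the idle capacity. By the definition of $\kappa_{ij}$,
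$$R(t)=nR^*+\mathbf v\cdot(\mathbf Q(t)-n\boldsymbol\rho)-D(t),\qquad D=\mathbf u\cdot\mathbf z+\sum_{i,\,j\ge0}\kappa_{ij}x_{ij}\ge0. \tag{2}$$
In particular, $nR^*-\mathbf ER(t)\ge\mathbf ED(t)$.

PROPOSITION 1. *The lower bounds on $\Delta_n$ in Theorem 1 hold.*

PROOF. (A) Identity (2) holds for every dual optimum. Apply it to two optima with $\mathbf v\ne\mathbf v'$ and take the smaller bound. This gives
$$\mathbf ER(t)\le nR^*-\tfrac12\mathbf E|(\mathbf v-\mathbf v')\cdot(\mathbf Q(t)-n\boldsymbol\rho)|.$$
Let $t\to\infty$ and apply the central limit theorem.

(D) At most $Cn$ requests fit in the network, so $D\ge r_1\mathbf 1\{Q_1>Cn\}$. For large $t$, this event has probability at least $e^{-C'n}$.

For the other two cases, fix $a\in(0,1)$ such that
$$\mathbf P(a<S_i\le1/a)\ge\tfrac12\quad\text{for all } i. \tag{3}$$
Call $\mathbf u\cdot\mathbf b_{ij}$ the *weight* of a request with allocation $j$. For $h\le a$, let $H(t)$ be $\mathbf u\cdot\mathbf z(t)$ plus the weight of the requests present at $t$ that leave by $t+h$. This variable is independent of the arrivals after $t$ and of their service times.

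(B) Choose $i$ with $0<v_i<r_i$. Every admitted class $i$ request has weight at least $r_i-v_i$. Let $h=\ell/n$, where the integer $\ell$ is chosen below, and suppose that $\int_0^T\mathbf ED\le\ell T$. Each request counts toward the second part of $H(t)$ for at most $h$ time units, so $\int_0^T\mathbf EH\le C\ell T$. Hence, for $t$ uniform on $[0,T]$, we have $H(t)\le C_1\ell$ with probability at least $1/2$.

Put $M=\lceil C_1/(r_i-v_i)\rceil+1$. With probability at least $e^{-C_2\ell}$, independently of $H(t)$, the interval $(t,t+h]$ brings $M\ell$ class $i$ requests with service times exceeding $a$. On both events, at least $\ell$ of these requests are rejected. The expected number of such rejections by time $T+h$ is therefore at least $(T/h)\ell e^{-C_2\ell}/2$. Each adds at least $v_ia$ to $\int_0^{T+2a}D$. Thus in all cases
$$\frac1T\int_0^{T+2a}\mathbf ED\ge\min\{\ell,\ cne^{-C_2\ell}\}.$$
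The constants do not depend on $\ell$. Take $\ell=\lfloor\log n/(2C_2)\rfloor$.

(C) Here $\mathbf u\ne\mathbf 0$. Take $h=1/n$. With probability $e^{-\sum_i\lambda_i}$ nothing arrives in $(t,t+h]$, so $\mathbf ED(t+h)\ge c\,\mathbf EH(t)$.

Suppose that $\int_0^T\mathbf ED\le T$. Then the average weight in service is at least $n\mathbf u\cdot\mathbf b-1$. A service time is independent of the decision to admit, so the expected weight admitted by time $T$ is at least $cnT$. By (3), at least half of it belongs to requests with service times in $(a,1/a]$. Each of these adds $h$ times its weight to $\int_0^{T+1/a}H$. Hence $\int_0^{T+1/a+h}\mathbf ED\ge cT$ in all cases. □

3.2. *Deterministic service times.* In the network of Theorem 3, class 2 admissions are limited by the capacity left free at any sequence of epochs roughly one time unit apart. We choose epochs at which class 1 is unusually numerous.

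PROOF OF THEOREM 3. Near $\boldsymbol\rho=(1,2)$ we have $V(\mathbf q)=2+q_1$. So $R^*=3$ and $\mathbf v=(1,0)$. Every admitted request earns exactly 1.

Let $t_k=k+x_k/n$ for $0\le k\le T$. Here the integers $x_k\in[0,n/4]$ depend only on the class 1 arrivals, and $x_0=x_T=0$. Class 2 admissions in $(t_k-1,t_k]$ number at most $2n-Q_1(t_k)$ plus the class 1 rejections in $(t_k-\frac12,t_k]$. The latter intervals are disjoint. All other class 2 admissions in $(0,T]$ occur in the gaps $(t_{k-1},t_k-1]$. Summing over both classes gives
$$\int_0^T\mathbf ER\le3nT-\mathbf E\sum_{k=1}^T\big[B_k(x_k)-2|x_k-x_{k-1}|\big], \tag{4}$$
where $B_k(x)=Q_1(k+x/n)-Q_1(k)$. On $[0,n/4]$ the processes $B_k$ are independent, and each is a difference of two independent Poisson processes of rate 2.

Let $J$ be the largest integer with $T:=128^{J+1}\le\sqrt n$, and let $\sigma=\lfloor J/128^2\rfloor$. Start from $x\equiv0$ and perform stages $j=J,J-1,\dots,1$. At stage $j$, split $[0,T]$ into $q=T/\ell$ intervals of length $\ell=128^j$. On each interval, consider the tent with slopes $\pm\sigma$ that vanishes at the endpoints. Add it to $x$ if this increases $\sum_kB_k(x_k)$. All paths considered stay in $[0,\sigma T]\subset[0,n/4]$.

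For a *fixed* path entering stage $j$, the $q$ possible increases are independent. Each is a difference of two independent Poisson variables of mean $\sigma\ell^2/2$. For large $n$, each therefore exceeds $\sqrt\sigma\ell/2$ with probability at least $1/4$. By Hoeffding's inequality, fewer than $q/8$ do so with probability at most $e^{-q/32}$.

The earlier stages can produce at most $2^{q/64}$ paths. Since $q\ge128$, we have $2^{q/64}e^{-q/32}\le1/2$. Each stage thus gains at least $\sqrt\sigma T/32$ in expectation.

The increment sequences of distinct tents are orthogonal. Hence $\sum_k|x_k-x_{k-1}|^2\le\sigma^2JT$, and $\sum_k|x_k-x_{k-1}|\le\sigma\sqrt JT$. The expectation on the right of (4) is therefore at least
$$T\big(J\sqrt\sigma/32-2\sigma\sqrt J\big)\ge TJ\sqrt\sigma/64\ge cT\log^{3/2}n.$$
Concatenating such paths gives the same bound per unit time on every multiple of $T$. □

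**4. Thinning policies.** All our policies are *labeling policies*. A class $i$ arrival at time $t$ receives label $j\ge0$ with probability $\Lambda_{ij}(t)/(n\lambda_i)$, where $\Lambda_{ij}$ is predictable. Label 0 means rejection. A request with label $j\ge1$ is given $\mathbf b_{ij}$ if this fits. Otherwise it is *blocked*, and the controller records a *fictitious* request with a simulated service time of law $G_i$.

For $j\ge1$, let $X_{ij}(t)$ count the real and fictitious requests with label $j$ that are in service. Let $\boldsymbol\Xi=\sum\mathbf b_{ij}X_{ij}$, and let $b_{\max}$ be the largest entry of any $\mathbf b_{ij}$. The expected number of fictitious requests at any time is at most
$$Cn\sup_t\ \mathbf P\big(\Xi_k(t)>nb_k-b_{\max}\text{ for some }k\big). \tag{5}$$

PROPOSITION 2. *Inequality* (1) *holds with $L_n=\sqrt n$, and the upper bounds in cases* (C) *and* (D) *hold.*

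PROOF. Take $\Lambda_{ij}=n\lambda_i\alpha_{ij}$. The $X_{ij}$ are then independent infinite-server queues with means $nx^*_{ij}G_i^e(t)$. In case (D) we have $\mathbf u=\mathbf 0$, so every resource has slack of order $n$, and (5) is exponentially small.

In general, take $a$ from (3) and a time window of length $a$. Consider the requests blocked by resource $k$ in the window whose simulated service times exceed $a$. When the last of them arrives, all are in service, and the real load on $k$ exceeds $nb_k-b_{\max}$. So their number is at most $C(1+\sup(\Xi_k-nb_k)^+)$, with the supremum taken over the window.

The arrivals and the departures of each $X_{ij}$ are Poisson processes of intensity at most $Cn$, and $\mathbf E\Xi_k\le nb_k$. By Doob's inequality, the supremum has mean at most $C\sqrt n$. By (3), each window therefore has at most $C\sqrt n$ blocked requests in expectation. The expected number of fictitious requests is at most $C\sqrt n\sum_{i}\sum_{l\ge0}\bar G_i(la)\le C\sqrt n$. This proves (1).

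In case (C), use the label probabilities $\alpha_{ij}e^{\theta\mathbf u\cdot\mathbf b_{ij}}$ for $j\ge1$. They are valid for a small fixed $\theta>0$. Indeed, if $v_i=r_i$ then $\mathbf u\cdot\mathbf b_{ij}=0$ on $J_i$, and if $v_i=0$ then $\alpha_{i0}>0$.

We use the insensitivity theorem [Kelly (1991), Zachary (2007)]: if Poisson streams with finite mean service times are admitted whenever they fit, the time-average occupancies are independent Poisson variables, with the offered loads as means, conditioned on feasibility. Here that law is proportional to
$$\mathbf P(\boldsymbol\zeta=\mathbf x)\,e^{-\theta\mathbf u\cdot\mathbf z(\mathbf x)}\mathbf 1\{\mathbf z(\mathbf x)\ge\mathbf 0\}, \tag{6}$$
where the $\zeta_{ij}$ are independent Poisson variables with means $nx^*_{ij}$.

Write a superscript $\mathcal K$ for restriction to $\mathcal K$. From the vectors $\mathbf b_{ij}^{\mathcal K}$, $j\in J_i$, select a basis of their span, of size $d_0$ say. Conditioning on the nonbasic $\zeta_{ij}$ shows that $\mathbf z^{\mathcal K}(\boldsymbol\zeta)$ lies in any given unit cube with probability at most $Cn^{-d_0/2}$.

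Conversely, the nonbasic variables are within $\sqrt n$ of their means with probability at least $c$. Since $\mathbf b^{\mathcal K}$ lies in the span, there are then real values of the basic variables, within $C\sqrt n$ of their means, for which $\mathbf z^{\mathcal K}=M\mathbf b^{\mathcal K}$. If the constant $M$ is large, rounding these values leaves $\mathbf z\ge\mathbf 0$ and $|\mathbf z^{\mathcal K}|\le C$. So (6) has total mass at least $cn^{-d_0/2}$.

Summing over cubes shows that $\mathbf u\cdot\mathbf z$ has bounded mean. Moreover, resources outside $\mathcal K$, the only ones used by classes with $v_i=r_i$, block with exponentially small probability. Thus $D$ has bounded long-run mean, and (2) gives $\Delta_n\le C$. □

**5. A noise-cancelling policy.** In this section $V$ is differentiable at $\boldsymbol\rho$.

5.1. *Construction of the policy.* A *switch* is a triple $a=(i,j,j')$ with distinct $j,j'\in J_i$. Put $i(a)=i$ and $\mathbf w_a=\mathbf b_{ij}-\mathbf b_{ij'}$.

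LEMMA 1. *For every $i$ and $j\in J_i$, there are numbers $c_{a,ij}$ with $\mathbf b_{ij}^{\mathcal K}=\sum_ac_{a,ij}\mathbf w_a^{\mathcal K}$.*

PROOF. Let $\mathbf y$ be supported on $\mathcal K$ and orthogonal to every $\mathbf w_a$. Then $\mathbf y\cdot\mathbf b_{ij}$ has a common value $y'_i$ for $j\in J_i$, and $y_i'=0$ if $0\in J_i$. For small $\varepsilon$, the pair $(\mathbf u+\varepsilon\mathbf y,\mathbf v-\varepsilon\mathbf y')$ is dual feasible by strict complementarity. It is also complementary to $\mathbf x^*$, hence optimal. Since $\mathbf v$ is unique, $\mathbf y'=\mathbf 0$. □

All processes and kernels below vanish at negative times. Under a labeling policy, the controller observes
$$N_{ij}=X_{ij}-\bar G_i*\Lambda_{ij},\qquad j\ge1.$$
A *noise* is a linear combination $Y$ of the $N_{ij}$ with fixed coefficients.

Let $F$ be deterministic, bounded, and zero for large arguments. Then $\int F\,dN_{ij}$ is the compensated sum of $F(s)-F(s+S)$ over the requests with label $j$, where $s$ is the arrival time and $S$ the service time. In the filtration that reveals service times on arrival, the compensator is $\Lambda_{ij}(s)\,ds\,G_i(dS)$, and $\Lambda_{ij}\le n\lambda_i$. Hence $\mathbf EY(t)=0$. Bernstein's inequality for martingales gives, uniformly over labeling policies,
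$$\mathbf P\Big(\Big|\int F\,dY\Big|>C\big(\sqrt{ny}\,[F]+y\|F\|_\infty\big)\Big)\le2e^{-y},\qquad y>0, \tag{7}$$
where
$$[F]^2=\sum_i\mathbf E\int_{\mathbf R}|F(s)-F(s+S_i)|^2ds\le4m\|F\|_2^2 .$$

We write $Z\preceq L$ if $\mathbf E(|Z|-L)^+=O(n^{-2})$, uniformly in time, in the policy and in any other index. Such relations can be added. By Jensen's inequality, they can also be integrated against a measure of bounded mass, which multiplies $L$ by that mass. If $[F]$ and $\|F\|_\infty$ are $O(n)$, then (7) gives
$$\int F\,dY\preceq C\big(\sqrt{n\log n}\,[F]+\log n\,\|F\|_\infty\big). \tag{8}$$
Taking $F=\mathbf 1_{(-\infty,t]}$ shows that $Y\preceq C\sqrt{n\log n}$.

The next result says that a small relative change in an admission rate can reproduce a noise almost exactly.

PROPOSITION 3. *Let $G$ be one of the service laws, let $\delta>0$, and fix the coefficients of a noise $Y$. Put $L_n=\log n$ if $G$ satisfies Cramér's condition or all service laws equal $G$. Otherwise put $L_n=\log^{3/2}n$. For large $n$, there are $h>0$ and a measurable map $Y\mapsto p$, with $p(t)$ depending only on $Y$ up to time $t-h$, such that*
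$$p\preceq\delta n,\qquad \bar G*p-Y\preceq C_\delta L_n .$$

PROOF OF THEOREM 2, GIVEN PROPOSITION 3. For each switch, let $Y_a=-\sum_i\sum_{j\in J_i\setminus\{0\}}c_{a,ij}N_{ij}$. Let $p_a$ be given by Proposition 3 for $Y_a$ and $G_{i(a)}$, and let $\bar p_a$ be $p_a$ truncated to $[-\delta n,\delta n]$.

Put $\varepsilon=C_0L_n/n$. Start from the intensities $(1-\varepsilon)n\lambda_i\alpha_{ij}$, and give the remaining $\varepsilon n\lambda_i$ to label 0. For each switch $a=(i,j,j')$, add $\bar p_a$ to $\Lambda_{ij}$ and subtract it from $\Lambda_{ij'}$. The intensities are nonnegative for a small fixed $\delta$. Because of the delays, this defines a labeling policy recursively on successive short intervals.

Since $p_a-\bar p_a\preceq0$, we have $Z_a:=\bar G_{i(a)}*\bar p_a-Y_a\preceq CL_n$, with $C$ independent of $C_0$. Moreover,
$$\boldsymbol\Xi=(1-\varepsilon)n\sum\mathbf b_{ij}x^*_{ij}G_i^e+\sum_a\mathbf w_aZ_a+\Big(\sum_a\mathbf w_aY_a+\sum\mathbf b_{ij}N_{ij}\Big).$$
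On $\mathcal K$, the first term is at most $(1-\varepsilon)n\mathbf b$, and the last vanishes by Lemma 1. Off $\mathcal K$, the first term leaves slack $cn$, and the others are $\preceq C\sqrt{n\log n}$. For large $C_0$, Markov's inequality now shows that (5) is $O(1/n)$.

Finally, $|\mathbf E\,\bar G_{i(a)}*\bar p_a|=|\mathbf EZ_a|\le CL_n$. Thus $\mathbf EX_{ij}(t)\ge nx^*_{ij}G_i^e(t)-CL_n$, and (1) follows. □

It remains to prove Proposition 3. Let $A\ge1$ be a constant to be chosen, and put
$$h=A\log n/n,\qquad \varphi_\theta=\theta^{-1}\mathbf 1_{[\theta,2\theta)}.$$
In the rest of this section, $C$ does not depend on $A$. The variable $(Y-\varphi_h*Y)(t)$ has the form $\int F\,dY$ with $|F|\le\mathbf 1_{[t-2h,t]}$. By (8),
$$Y-\varphi_h*Y\preceq C\sqrt A\log n. \tag{9}$$

5.2. *A linear filter.*

LEMMA 2. *Let $\theta=h$ if $G$ satisfies Cramér's condition or all service laws equal $G$. Otherwise let $\theta=1$. There is a kernel $\psi$, vanishing on $(-\infty,\theta)$, such that $p(t)=\int\psi(t-s)\,dY(s)$ satisfies*
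$$p\preceq Cn/\sqrt A,\qquad \bar G*p-\varphi_\theta*Y\preceq C\sqrt A\log n.$$

PROOF. Let $\tilde G$ be the law with tail $(\bar G(t)+he^{-t})/(1+h)$. Let $\mathcal U=\sum_{k\ge0}\tilde G^{*k}$ be its renewal measure, and set $\psi=\varphi_\theta*\mathcal U/(1+h)$. The tail of a law convolved with its renewal measure is $\mathbf 1_{[0,\infty)}$. Therefore
$$(\bar G+he^{-\,\cdot})*p=\varphi_\theta*Y,$$
and the second assertion follows from the first.

Let $g(z)=\int e^{-zs}G(ds)$. We have $\|\psi\|_\infty\le\mathcal U[0,1]/\theta\le C/h$, because $\mathcal U[0,1]\le e/(1-\max\{g(1),\frac12\})$. By (8), it suffices to prove that $[\psi]^2\le C/h$.

The Laplace transform of $\psi$ is $\hat\varphi_\theta/\mathcal D$, where
$$\mathcal D(z)=1-g(z)+\frac{hz}{1+z}.$$
Write $z=\sigma+\mathrm i\omega$. Then $|\hat\varphi_\theta(z)|^2\le5/(1+\theta^2\omega^2)$. By Plancherel's theorem and monotone convergence, it is enough to show, for every $i$ and all small $\sigma>0$, that
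$$\int\frac{\mathcal R(z)\,d\omega}{1+\theta^2\omega^2}\le\frac Ch,\qquad \mathcal R(z)=\frac{\mathbf E|1-e^{-zS_i}|^2}{|\mathcal D(z)|^2}. \tag{10}$$

The function $(1-g(z))/z$ is the transform of $\bar G$, so it tends to the mean of $G$ as $z\to0$. Hence $|\mathcal D(z)|\ge c|z|$ when $\sigma,|\omega|\le\omega_0$, for a fixed $\omega_0>0$. Since $\int|1-e^{-zS}|^2|z|^{-2}d\omega\le2\pi S$, this range contributes at most $C$ to (10).

For $|\omega|>\omega_0$ there are three cases.

- Under Cramér's condition, $\operatorname{Re}\mathcal D\ge1-|g(z)|\ge c$ for small $\sigma$. So $\mathcal R\le C$.
- If $G_i=G$, then $\mathbf E|1-e^{-zS_i}|^2\le2\operatorname{Re}(1-g(z))\le2\operatorname{Re}\mathcal D$. So $\mathcal R\le2\operatorname{Re}(1/\mathcal D)$.
- In general, $\operatorname{Re}\mathcal D\ge h\operatorname{Re}\frac z{1+z}\ge ch$. So $\mathcal R\le(C/h)\operatorname{Re}(1/\mathcal D)$.

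On $\operatorname{Re}z\ge\sigma$, the function $1/\mathcal D$ is bounded and analytic, with positive real part. Poisson's formula gives
$$\int\operatorname{Re}\frac1{\mathcal D(z)}\,\frac{d\omega}{1+\theta^2\omega^2}=\frac{\pi}{\theta\,\mathcal D(\sigma+1/\theta)}\le\frac C\theta .$$
This proves (10), with $\theta=h$ in the first two cases and $\theta=1$ in the third. □

For large $A$, Lemma 2 and (9) prove Proposition 3 when $L_n=\log n$.

5.3. *Extension to arbitrary service times.* For a general law, we must still reproduce $(\varphi_h-\varphi_1)*Y$. We use the following result, which is proved in Section 6.

LEMMA 3. *Let $N\ge2$, and let $T,w\le e^N$ be positive integers. There is a rule that reads functions $W_1,\dots,W_T$ on $\{0,\dots,w\}$ and outputs functions $U_0=0,U_1,\dots,U_T$, with $U_k$ a measurable function of $W_1,\dots,W_k$. Inputs and outputs vanish at $0$ and $w$. For an absolute constant $C$, the rule has the following properties.*

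(i) *Always $|U_k(x)-U_k(x-1)|\le CN^{3/4}$.*

(ii) *Suppose that the array $\xi(k,x)=W_k(x)-W_k(x-1)$ is random and that, for every deterministic array $f$ and every $y>0$,*
$$\mathbf P\big(|\langle f,\xi\rangle|>\sqrt y\,\|f\|_2+yN^{-1/4}\|f\|_\infty\big)\le2e^{-y}. \tag{11}$$
*Then $\max_k\|U_k-U_{k-1}-W_k\|_\infty\le CN^{3/4}$ with probability at least $1-e^{-10N}$.*

PROOF OF PROPOSITION 3 FOR GENERAL $G$. Put $L=A\log^{3/2}n$. Let $\chi(t)=\int_0^t(\varphi_h-\varphi_1)$, which is supported on $[h,2]$. The process to be reproduced is $Y^\circ(t)=\int\chi(t-s)\,dY(s)$.

Run a random walk with step law $G$ from 0 until it first enters $[4,\infty)$. Let $G^\circ$ be the law of its final position; this has a finite mean $m^\circ$. Let $\mathcal V$ be the expected occupation measure of the earlier positions. It is finite, and $(\delta_0-G)*\mathcal V=\delta_0-G^\circ$. We construct a locally Lipschitz process $U$, depending on $Y$ with delay $h$, such that
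$$U'\preceq Cn/\sqrt A,\qquad U-G^\circ*U-Y^\circ\preceq CL. \tag{12}$$
This suffices, because $\bar G*(\mathcal V*U')=U-G^\circ*U$. We add $\mathcal V*U'$ to the process of Lemma 2, use (9), and take $A$ large.

First fix a deterministic sequence $\Sigma=(\Sigma_k)_{k\ge1}$ with $\Sigma_1\ge-1$ and gaps at least 4. Define
$$W_k(y)=m^\circ\int_{[\Sigma_k,\Sigma_k+1)}\chi(\Sigma_k+y-s)\,dY(s).$$
This function is supported on $[h,3]$. By (8), $W_k\preceq n$ and $W_k'\preceq Cn/\sqrt A$.

Sample the $W_k$ on a grid of mesh $\eta=3/w$, where $w=\lceil3n/L\rceil$. A linear combination of their grid increments, with coefficient array $f$, equals $\int F\,dY$ for a deterministic $F$. On each of the disjoint intervals $[\Sigma_k,\Sigma_k+1)$, this $F$ is the convolution of a step function with a reflection of $m^\circ\chi'$. Since $\|\chi'\|_1\le2$, Young's inequality gives
$$\|F\|_\infty\le C\|f\|_\infty,\qquad \|F\|_2^2\le C\eta\|f\|_2^2 .$$
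By (7), the sampled functions divided by $C\sqrt L$ satisfy (11) with $N=\log n$.

Apply Lemma 3 to consecutive groups of $T=n$ indices. Rescale the outputs, interpolate them linearly, and extend them by zero outside $[0,3]$. Their slopes are at most $C\sqrt LN^{3/4}/\eta\le Cn/\sqrt A$, so their values are at most $Cn$. To the $l$th output of each group after the first, add $1-l/n$ times the last output of the preceding group. Call the resulting sequence $\bar U_k$, with $\bar U_0=0$. Then, uniformly in $\Sigma$, $k$ and $y$,
$$|\bar U_k'|\le Cn/\sqrt A,\qquad \bar U_k-\bar U_{k-1}-W_k\preceq CL. \tag{13}$$
At grid points, the second relation follows from Lemma 3(ii). The added term changes the difference by $O(1)$, and the exceptional event has probability at most $n^{-10}$. Between grid points, the further error is at most the integral of $|W_k'|$ over a cell, which is $\preceq CL$.

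The function $\bar U_k$ depends on all of $W_k$, so it is not available in real time. We use instead $\tilde U_k=\bar U_{k-1}+W_k$, with $\tilde U_0=0$. The value $\tilde U_k(t-\Sigma_k)$ depends only on $Y$ up to time $t-h$. For $k\ge2$,
$$\tilde U_k-\tilde U_{k-1}-W_k=\bar U_{k-1}-\bar U_{k-2}-W_{k-1},$$
and the left side vanishes for $k=1$. By (13),
$$\tilde U'_k\preceq Cn/\sqrt A,\qquad \tilde U_k-\tilde U_{k-1}-W_k\preceq CL. \tag{14}$$

Now let $\Sigma$ be a stationary renewal process on $[-1,\infty)$ with gap law $G^\circ$. Hold the path $Y$ fixed and average over $\Sigma$:
$$U(t)=\mathbf E_\Sigma\sum_{k\ge1}\tilde U_k(t-\Sigma_k).$$
For $k\ge2$, the function $\tilde U_{k-1}$ depends on $\Sigma$ only through $\Sigma_1,\dots,\Sigma_{k-1}$, and these are independent of the next gap. Therefore
$$(U-G^\circ*U)(t)=\mathbf E_\Sigma\sum_{k\ge1}(\tilde U_k-\tilde U_{k-1})(t-\Sigma_k).$$
Stationarity gives $\mathbf E_\Sigma\#\{k:\Sigma_k\in(s-1,s]\}=1/m^\circ$ for $s\ge0$. Hence $\mathbf E_\Sigma\sum_kW_k(t-\Sigma_k)=Y^\circ(t)$. Each of these sums has at most one nonzero term, so averaging (14) proves (12). □

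**6. Online balancing.** We now prove Lemma 3. Constants in this section are absolute. The outputs will come from a shortest path potential on a tree of input histories, and the task is to rule out negative cycles. To do so, we express the input collected around a cycle through simple test functions, each of which involves only one history.

6.1. *Test functions of a planar walk.* A *loop* of length $\ell\le3(T+w)$ is a map
$$\gamma=(X,H):\mathbf Z\to\{0,\dots,w\}\times\{0,\dots,T\}$$
with steps of length at most one, such that $\gamma(\tau)=\gamma(0)$ for $\tau\notin(0,\ell)$ and $H\ge H(0)$. For $k>H(0)$, a *$k$-excursion* is a maximal interval of integers on which $H\ge k$.

A *block* of level $j\ge0$ is a set $I=\{a2^j,\dots,(a+1)2^j-1\}$, $a\in\mathbf Z$. Let $\hat I$ be its parent. Let $I^*$ be the union of $I$ and its two neighbors of the same level, and let $I^{**}$ be the real interval of points within $8\cdot2^j$ of $I$. Choose $j_*$ with $2^{j_*}\le\sqrt N<2^{j_*+1}$, and put $q_j=2^{(j-j_*)^+}$. Interpolate $\gamma$ linearly, and define
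$$\beta(I)=2^{-j}\inf_{\mathcal A\text{ affine}}\ \sup_{I^{**}}|\gamma-\mathcal A|,\qquad \epsilon(I)=\beta(I)+q_j2^{-j}.$$

We use the square function estimate of Dorronsoro (1985) and Jones (1989):
$$\sum_I|I|\beta(I)^2\le C\|\gamma'\|_2^2\le C\ell. \tag{15}$$
Here is a short proof. Each $I^{**}$ lies in an interval $Q$ of comparable length from one of finitely many shifted dyadic systems, and each $Q$ is used a bounded number of times. Let $a_i(Q)^2$ be the sum of the squared Haar coefficients of $\gamma'$ over the $i$th generation below $Q$. On $Q$, the curve is within $\sum_i(2^{-i}|Q|)^{1/2}a_i(Q)$ of its chord. So $|I|\beta(I)^2\le C\sum_i2^{-i/2}a_i(Q)^2$, and Bessel's inequality gives (15).

For an integer $P\in(0,\ell)$, let $I_j$ be the block of level $j$ that contains $P$. Put $j_0=\lfloor\log_2\ell\rfloor\le CN$ and $\mathcal E_P=\sum_{j\le j_0}\epsilon(I_j)$. Since $\sum_{j\le j_0}q_j2^{-j}\le C\sqrt N$, the Cauchy–Schwarz inequality and (15) give
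$$\sum_P\mathcal E_P\le C\ell\sqrt N. \tag{16}$$

Next we attach rounded data to each block. For a singleton $I=\{\tau\}$, put $m(I)=H(\tau)$ and $y_I(k)=X(\tau)$. For a block of level $j\ge1$, define the following.

- $m(I)$ is $\min_{I^*}H$, rounded down to a multiple of $q_j$.
- $\mathcal A_I$ is the affine map whose values at the two ends of $I^*$ are those of $\gamma$, rounded down coordinatewise to multiples of $q_j$.
- $y_I(k)$ is the first coordinate of $\mathcal A_I(\sigma)$, rounded down to an integer and truncated to $[0,w]$. Here $\sigma$ is the least point of $I^{**}$ at which the second coordinate of $\mathcal A_I$ is closest to $k$.

Since $q_j$ divides $q_{j+1}$, we have $m(\hat I)\le m(I)$. For the same reason, $m(I')\ge m(I)$ when $I'$ is adjacent to $I$ and one level lower.

For $k>H(0)$, call $I$ *$k$-maximal* if $m(\hat I)<k\le m(I)$. The $k$-maximal blocks partition the $k$-excursions. The first and last blocks of each excursion are singletons. By the preceding inequalities, consecutive blocks differ in level by at most one.

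If $I$ is $k$-maximal and is followed in its excursion by $I'$, put
$$g_I(k,x)=\mathbf 1\{x\le y_I(k)\}-\mathbf 1\{x\le y_{I'}(k)\},\qquad 1\le x\le w.$$
For all other $k$, put $g_I(k,\cdot)=0$. For each $k$-excursion $[\tau^-,\tau^+]$, telescoping gives
$$\sum_{I\subset[\tau^-,\tau^+]}g_I(k,x)=\mathbf 1\{x\le X(\tau^-)\}-\mathbf 1\{x\le X(\tau^+)\}. \tag{17}$$
The test function at $P$ is
$$f_P=\sum_{j\le j_0}2^{-j}g_{I_j}.$$
For an integer $r\ge1$, let $\mathcal F_r$ be the set of all $f_P$, over all loops and all $P$ with $\mathcal E_P\le r\sqrt N$.

LEMMA 4. *Every $f\in\mathcal F_r$ satisfies $\|f\|_\infty\le2$ and $\|f\|_2^2\le Cr\sqrt N$. Moreover, $|\mathcal F_r|\le e^{CrN}$.*

PROOF. Let $I$ have level $j$, and write $\epsilon=\epsilon(I)$. Call a block $Q$ *near* $I$ if it meets or adjoins $I$ and has level between $j-1$ and $j+2$. There are boundedly many such blocks, and each has $Q^*\subset I^{**}$. If such a $Q$ has positive level, then $\mathcal A_Q$ is within $C\epsilon2^j$ of a best affine approximation on $I^{**}$ at two points at least $c2^j$ apart. Hence
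$$|\gamma-\mathcal A_Q|\le C\epsilon2^j\quad\text{on }I^{**}. \tag{18}$$

We first show that
$$\|g_I\|_1\le C\epsilon4^j. \tag{19}$$
For $j\le1$ this holds because $\|g_I\|_1\le C$ and $\epsilon\ge1/2$. Let $j\ge2$. If $I$ is $k$-maximal, then $H\ge k$ on $I$, while $\min_{\hat I^*}H<k+q_{j+1}$. So some $\tau_k\in\hat I^*$ has $|H(\tau_k)-k|\le q_{j+1}$.

Let $Q$ be $I$ or one of its at most three possible successors. Then $\tau_k\in Q^{**}\cap I^{**}$. Both slopes of $\mathcal A_Q$ are bounded; let $\vartheta$ be the absolute value of the second. By (18), the second coordinate of $\mathcal A_Q(\tau_k)$ is within $C\epsilon2^j$ of $k$. This has two consequences.

First, $I$ is $k$-maximal for at most $C(\vartheta+\epsilon)2^j$ values of $k$. Second, the point $\sigma$ that defines $y_Q(k)$ satisfies $\vartheta|\sigma-\tau_k|\le C\epsilon2^j$. As also $|\sigma-\tau_k|\le C2^j$ and $\epsilon2^j\ge1$, we get
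$$|y_Q(k)-X(\tau_k)|\le C2^j\epsilon/(\vartheta+\epsilon).$$
Thus $\sum_k|y_Q(k)-X(\tau_k)|\le C\epsilon4^j$ for each such $Q$, and (19) follows.

Since $|g_I|\le1$, we have $\|f_P\|_\infty\le2$ and
$$\|f_P\|_2^2\le2\sum_{j\le j'\le j_0}2^{-j-j'}\|g_{I_j}\|_1\le C\mathcal E_P .$$

It remains to count. Put $a_j=\lceil\epsilon(I_j)2^j/q_j\rceil$. Since $2^j/q_j\le\sqrt N$, we have $\sum_ja_j\le CrN$. So there are at most $e^{CrN}$ sequences $(a_j)$. There are at most $e^{CN}$ choices of $\ell$, $P$, $H(0)$ and $\mathcal A_{I_{j_0+1}}$. Fix all of these.

The function $g_{I_j}$ is determined by the data of the blocks near $I_j$. These data are boundedly many numbers: the values $m(Q)$, the rounded values that define $\mathcal A_Q$, and the values of $\gamma$ at singletons. Each lies on a fixed grid of mesh at least $q_j/2$. By (18) applied to $I_{j+1}$, each is within $Ca_jq_j$ of a value determined by $\mathcal A_{I_{j+1}}$. So, given $\mathcal A_{I_{j+1}}$, the data have at most $(Ca_j)^C\le e^{C'a_j}$ possible values. For $j\ge1$ they determine $\mathcal A_{I_j}$. Multiplying over $j=j_0,\dots,0$ proves the bound. □

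6.2. *The tree of histories.*

PROOF OF LEMMA 3. Apply (11) to every $f\in\mathcal F_r$, with $y=C'rN$ and $C'$ large. By Lemma 4 and a union bound, with probability at least $1-e^{-10N}$,
$$|\langle f,\xi\rangle|\le CrN^{3/4}\quad\text{for all }r\ge1\text{ and }f\in\mathcal F_r. \tag{20}$$
Round the entries of $\xi$ to multiples of $1/(Tw)$. This changes each $\langle f,\xi\rangle$ by at most 2, and each partial row sum by at most 1. Call an array with such entries *good* if it satisfies (20) with $C+2$ in place of $C$.

Let $\mathcal T$ be the countable rooted tree whose nodes of height $k$ are the sequences of first $k$ rows of good arrays. For a node $\nu$, let $\xi^\nu$ be a good array that extends it. If $\nu$ is not the root, let $\nu^-$ be its parent, and let $W_\nu(x)$ be the sum of the first $x$ entries of its last row.

Form a graph on $\mathcal T\times\{0,\dots,w\}$. A step from $(\nu,x)$ to $(\nu,x\pm1)$ has value 0. A step from $(\nu^-,x)$ to $(\nu,x)$ has value $W_\nu(x)$, and its reverse has value $-W_\nu(x)$. We claim that the total value $\Gamma$ of any closed walk of length $\ell$ satisfies
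$$|\Gamma|\le B\ell,\qquad B=CN^{3/4}. \tag{21}$$

Suppose first that $\ell\le3(T+w)$. Start the walk at a point of least height, and let $\nu(\tau)$ be its node at time $\tau$. Its column and height form a loop. During a $k$-excursion $[\tau^-,\tau^+]$, the walk stays in the subtree of a single node $\nu$ of height $k$. The steps into and out of the excursion contribute $W_\nu(X(\tau^-))-W_\nu(X(\tau^+))$ to $\Gamma$, and every vertical step is counted once in this way.

For every $P$ in the excursion, row $k$ of $\xi^{\nu(P)}$ is the last row of $\nu$. A block of level $j$ contains $2^j$ points, so (17) gives
$$\Gamma=\sum_P\langle f_P,\xi^{\nu(P)}\rangle .$$
Each $\xi^{\nu(P)}$ is good. Taking $r=\lceil\mathcal E_P/\sqrt N\rceil$ and using (16), we obtain
$$|\Gamma|\le CN^{3/4}\sum_P\big(1+\mathcal E_P/\sqrt N\big)\le CN^{3/4}\ell .$$

If the walk is longer, cut it into $\lceil\ell/(T+w)\rceil$ pieces of length at most $T+w$. Join each cut point to $(\text{root},0)$ by a path of length at most $T+w$, traversed once in each direction. This produces closed walks of length at most $3(T+w)$, with total value $\Gamma$ and total length at most $6\ell$. So (21) holds in general.

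Give each step a cost equal to $B$ plus its value. By (21), no closed walk has negative cost. The graph is connected, so the infimum $\Phi(\nu,x)$ of the costs of walks from $(\text{root},0)$ to $(\nu,x)$ is finite. It satisfies
$$|\Phi(\nu,x)-\Phi(\nu,x-1)|\le B,\qquad |\Phi(\nu,x)-\Phi(\nu^-,x)-W_\nu(x)|\le B.$$

Let $\Pi$ subtract from a function the affine function that agrees with it at $0$ and $w$. This at most doubles the supremum norm and the Lipschitz constant. If the first $k$ rounded rows form a node $\nu_k$ of $\mathcal T$, output
$$U_k=\Pi\big[\Phi(\nu_k,\cdot)-\Phi(\text{root},\cdot)\big].$$
Otherwise output $U_k=0$. Then (i) holds with the bound $4B$. On the event (20), every $\nu_k$ is a node. Since $\Pi W_k=W_k$, we then have $\|U_k-U_{k-1}-W_k\|_\infty\le2(B+1)$, which is (ii). □

This completes the proofs of Theorems 1 and 2.

**7. Concluding remarks.** In cases (A), (C) and (D), the estimates of Theorem 1 have the same form for all service laws. In case (B) the laws matter, and both ends of the range from $\log n$ to $\log^{3/2}n$ are attained.

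Several questions remain. We have not found the exact order for each individual network in case (B) that violates Assumption 1, nor any leading constant. The policy under Assumption 1 is an explicit linear filter, but the construction in Section 6 is not computationally efficient. Finally, the transient benchmark in (1), like the one in Theorem 3 of Iyengar and Sigman (2004), is the fluid path of a steady state solution. We do not claim that this path is optimal over short horizons.
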